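\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Complete Defect Healing at the Kink Scattering Threshold of an Adaptive $\boldsymbol{\phi^4}$ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the scattering of a kink on a self-healing defect in a discrete $\phi^4$ chain. Recent simulations found a healing peak $h\approx0.98$ near a critical velocity $v_c$ and attributed it to resonant trapping. For a finite chain with free ends and no relaxation, we prove that healing is complete, $h\to1$, at some velocity between any two that send the kink out of opposite ends. For small lattice spacing $a$ we derive reduced equations with rigorous error bounds. They show that the existence of a threshold depends on how the damage enters. A defect in divergence form attracts the kink and has no threshold, whereas a site-centered defect repels it. In the latter case the reduced dynamics has a unique $v_c$, at which the kink stalls without oscillating and erases the barrier. Both the interaction time and $-\ln(1-h)$ diverge as $|v-v_c|^{-1}$. On the full infinite lattice we prove $1-h\le\exp(-c/\sqrt a)$ for all $|v-v_c|\le a$. A relaxation rate $\beta>0$ makes the divergence logarithmic and imposes the sharp ceiling $h_*=\alpha/(\alpha+4\beta)$, where $\alpha$ is the activation rate, whatever the initial damage.
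\end{abstract}

\maketitle

\section{Introduction}

Polymers and fibers that repair their own damage are of interest for textiles, composites and soft devices \cite{Hornat,Wang}. When repair is activated mechanically, its efficiency depends on how much energy reaches the damaged region and how long it stays there. Kinks in bistable chains are a simple setting for this question, because they carry a localized packet of energy and can be slowed by the damage itself.

Kink scattering on static defects has a long history. Braun and Kivshar derived collective-coordinate equations for a discrete chain with local impurities \cite{Braun}. Fei, Kivshar and V\'azquez found resonant kink--impurity interactions in the $\phi^4$ model \cite{Fei}. The critical velocity of a two-mode sine-Gordon reduction was computed by Goodman and Haberman \cite{Goodman} and established rigorously, within that reduction, by Gomide, Guardia and Seara \cite{Gomide}. Reduced descriptions have recently been tested numerically for prescribed time-dependent perturbations \cite{Gatlik}. Error bounds for particle approximations are known for continuum kinks \cite{Stuart} and for slow Schr\"odinger solitons on a delta impurity \cite{Holmer}. In all these works the perturbation is given in advance.

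Minapoor, Dmitriev and Moradi Marjaneh \cite{MDM} introduced a defect whose stiffness recovers in response to the local energy. Their simulations show a threshold $v_c\simeq0.4183$ between reflection and transmission, with a healing peak $h\approx0.98$. The peak falls to about $0.62$ for more severe damage. They interpret it as resonant capture by internal modes. Their results are numerical, and we know of no analytical treatment of the model.

The objective of this work is to determine the true height of the peak, its shape and its mechanism. We first show that the height is exactly one in a finite chain that exhibits both scattering outcomes (Theorem~\ref{t:finite}). We then justify a reduced description on a fine lattice (Theorem~\ref{t:red}). Using the absorbed energy dose as time, we prove that its threshold is unique and obtain the law of approach (Theorems~\ref{t:thr} and \ref{t:law}). Finally, we transfer this law to the infinite lattice, including its radiation and internal modes (Theorem~\ref{t:lat}). No simulations are performed here, and all simulation values are quoted from Ref.~\cite{MDM}.

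\section{The Adaptive $\phi^4$ Lattice Model}

Let $\phi_n(t)$ be the displacement at site $n$, $a$ the lattice spacing, and $V(\phi)=\frac14(\phi^2-1)^2$. The defect is at $n=0$. We use the continuum kink $K$, its mass $M$, and its potential energy density $U$:
\begin{equation}
K(x)=\tanh\frac{x}{\sqrt2},\qquad M=\int K'^2dx=\frac{2\sqrt2}{3},\qquad U(x)=V(K(x))=\frac12K'(x)^2=\frac14\,\mathrm{sech}^4\frac{x}{\sqrt2}.
\end{equation}

\subsection{Two Forms of the Defect Coupling}

The equation printed in Ref.~\cite{MDM}, which we call the \emph{bond form}, is
\begin{equation}
\ddot\phi_n+\gamma_n\dot\phi_n+V'(\phi_n)=\frac{C_{n,n+1}(\phi_{n+1}-\phi_n)-C_{n-1,n}(\phi_n-\phi_{n-1})}{a^2}.
\label{bond}
\end{equation}
Here $C_{-1,0}=C_{0,1}=C_d(t)$, all other couplings equal one, and $\gamma_n\ge0$ describes absorbing layers. We also treat the \emph{site form}
\begin{equation}
\ddot\phi_n+\gamma_n\dot\phi_n+V'(\phi_n)=C_n\frac{\phi_{n+1}-2\phi_n+\phi_{n-1}}{a^2},
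\label{site}
\end{equation}
with $C_0=C_d(t)$ and $C_n=1$ otherwise. The distinction matters: we shall see that the reported simulations agree with Eq.~\eqref{site} and not with Eq.~\eqref{bond}.

Put $\mu=1/C_d-1$. Both forms can be written as
\begin{equation}
m_n\big[\ddot\phi_n+\gamma_n\dot\phi_n+V'(\phi_n)\big]=\frac{\phi_{n+1}-\phi_n}{\ell_n}-\frac{\phi_n-\phi_{n-1}}{\ell_{n-1}}.
\label{uni}
\end{equation}
All $m_n$ and $\ell_n$ equal $a$, except that $m_0=a(1+\mu)$ in the site form and $\ell_{-1}=\ell_0=a(1+\mu)$ in the bond form. We place the sites at $x_0=0$, $x_{n+1}=x_n+\ell_n$. Then
\begin{equation}
\sum_n\Big(m_n-\frac{\ell_{n-1}+\ell_n}{2}\Big)=\sigma a\mu,\qquad \sigma=1\ \text{(site)},\quad\sigma=-2\ \text{(bond)}.
\label{sigma}
\end{equation}
The energy and its rate of change are
\begin{align}
H&=\sum_n\Big[m_n\Big(\tfrac12\dot\phi_n^2+V(\phi_n)\Big)+\frac{(\phi_{n+1}-\phi_n)^2}{2\ell_n}\Big],\\
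\dot H&=\sum_n\Big[\dot m_n\Big(\tfrac12\dot\phi_n^2+V(\phi_n)\Big)-\dot\ell_n\frac{(\phi_{n+1}-\phi_n)^2}{2\ell_n^2}-m_n\gamma_n\dot\phi_n^2\Big].
\label{Hdot}
\end{align}

\subsection{Healing Kinetics and Energy Dose}

As in Ref.~\cite{MDM}, $C_d=C_{\min}+(1-C_{\min})h$ with $0<C_{\min}<1$, and
\begin{align}
\dot h&=\alpha E_d(1-h)-\beta h,\qquad h(0)=0,\\
E_d&=\tfrac12\dot\phi_0^2+V(\phi_0)+\frac{C_d}{2a}\big[(\phi_1-\phi_0)^2+(\phi_0-\phi_{-1})^2\big],
\end{align}
where $\alpha>0$ and $\beta\ge0$. With $b=1-C_{\min}$, the function $\mu(h)=b(1-h)/[1-b(1-h)]$ decreases from $\mu_0=b/(1-b)$ to zero. We call $s=\alpha\int_0^tE_d\,dt'$ the \emph{dose}. For $\beta=0$ one has $h=1-e^{-s}$, and we write $h_\infty=1-e^{-S}$ for the final value.

A kink is launched from $-L<0$ with velocity $v$:
\begin{equation}
\phi_n(0)=K\big(\gamma_v(x_n+L)\big),\qquad\dot\phi_n(0)=-v\gamma_vK'\big(\gamma_v(x_n+L)\big),\qquad\gamma_v=(1-v^2)^{-1/2}.
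\label{init}
\end{equation}
Below, $c$ and $\kappa$ denote positive constants that may change from line to line. They may depend on the parameters declared fixed, but not on $a$, $v$ or $t$.

\section{Analytical Results and Discussion}

\subsection{Complete Healing in a Finite Chain}

The first result needs no small parameter.

\begin{theorem}\label{t:finite}
Consider either form on $|n|\le N$ with free ends, $\beta=0$, and any $a$, $\alpha$, $C_{\min}$, $\gamma_n$. Suppose the chain comes to rest at $\phi\equiv+1$ for $v=v_1$ and at $\phi\equiv-1$ for $v=v_2$. Then there is a $v_c$ between $v_1$ and $v_2$ with $h_\infty(v_c)=1$. Moreover, $h_\infty(v)\to1$ as $v\to v_c$.
\end{theorem}

\begin{proof}
Since $C_d$ is nondecreasing, Eq.~\eqref{Hdot} gives $\dot H\le0$ in the site form and $\dot H\le(\dot C_d/C_d)H$ in the bond form. In both cases $H(t')\le H(t)/C_{\min}$ for $t'\ge t$, so orbits are bounded.

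Let $\mathcal V_\pm$ be the set of $v$ for which, at some time, $H<aC_{\min}/4$ and $\pm\phi_0>0$. These sets are open. They are also disjoint, because afterwards $H<a/4$, whereas $\phi_0=0$ requires $H\ge a/4$. As $v_1\in\mathcal V_+$ and $v_2\in\mathcal V_-$, some intermediate $v_c$ belongs to neither.

Suppose $h_\infty(v_c)<1$. On the $\omega$-limit set of this orbit $h$ is constant and less than one, so $E_d\equiv0$ there. Hence every orbit in that set has $\phi_{-1}=\phi_0=\phi_1\equiv\pm1$. The equations at $n=\pm1,\pm2,\dots$ then force all $\phi_n\equiv\pm1$. Thus the original orbit approaches a vacuum along a sequence of times, and $v_c\in\mathcal V_+\cup\mathcal V_-$, a contradiction. Finally, $h_\infty(v)=\sup_th(t;v)$ is lower semicontinuous, which gives the last claim.
\end{proof}

The hypothesis says that one kink leaves on the left and another on the right. Whenever this happens, the supremum of the healing is one, for every $C_{\min}$. The argument gives no rate and does not locate the kink during healing. We now address these points for a fine lattice, where the existence of both outcomes can also be proved.

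\subsection{Kink Scattering Dynamics on a Fine Lattice}

From here on the chain is infinite and $\gamma_n=0$. The defect changes the kink energy by $O(a)$, so the natural scaling is
\begin{equation}
v=\sqrt a\,u,\qquad\alpha=\sqrt a\,A,\qquad\beta=\sqrt a\,B,\qquad\tau=\sqrt a\,t.
\end{equation}
The damage $C_{\min}$ is arbitrary and fixed. The reduced equations for the kink position $X$ are
\begin{equation}
MX_{\tau\tau}=-\sigma\mu(h)U'(X),\qquad h_\tau=AU(X)(1-h)-Bh,\qquad(X,X_\tau,h)|_{\tau=0}=(-L,u,0),
\label{red}
\end{equation}
with dose $s=A\int_0^\tau U\,d\tau'$. The first equation is the usual collective-coordinate one \cite{Braun,Fei}, now with an evolving amplitude. When comparing with the lattice, we mark the solution of Eq.~\eqref{red} by a subscript $r$.

\begin{theorem}\label{t:red}
Fix $C_{\min}$, $A>0$, $B\ge0$, $L$ and $\bar u$. The following hold for all sufficiently small $a$ and all $0\le u\le\bar u$.

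(i) In either form, for fixed $T$ and $\tau\le T$,
\[
\sup_n|\phi_n-K(x_n-X_r)|+|h-h_r|\le\kappa a.
\]

(ii) In the site form with $B=0$, fix $\Lambda>L$ and let $\tau_\Lambda\le\infty$ be the first time at which $|X_r|=\Lambda$. There is a $c_0>0$ such that, for $\tau\le\min(\tau_\Lambda,c_0a^{-1/2})$,
\[
\sup_n|\phi_n-K(x_n-X_r)|\le\kappa a(1+\tau)^2,\qquad|s-s_r|\le\kappa a(1+\tau)^3.
\]
\end{theorem}

The proof is given in the Appendix. The polynomial error growth in (ii) is what allows us to follow the kink close to threshold.

Equation~\eqref{red} simplifies when the dose is used as time. Set $y=K(X)$ and
\begin{equation}
q(X)=\frac4M\int_0^XU\,dx=\frac{3y-y^3}{2},
\end{equation}
so that $X=\pm\infty$ corresponds to $q=\pm1$. Then $q_s=4X_\tau/(MA)$. Using $U'/U=-3My$, we obtain
\begin{equation}
q_{ss}=\sigma\nu^2\mu(h)\,g(q),\qquad h_s=1-h-\frac{Bh}{AU},\qquad\nu^2=\frac{8}{MA^2}=\frac{8a}{M\alpha^2}.
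\label{dose}
\end{equation}
Here $g(q)=\frac32y=3\sin(\frac13\arcsin q)$ is odd, and $g'=1/(1-y^2)\ge1$. The nonmonotone force has become a monotone one. For $B=0$, moreover, $\mu$ is the known function $be^{-s}/(1-be^{-s})$, and the final dose $S$ is the ``time'' at which $q$ reaches $\pm1$. We will need the integral
\begin{equation}
\int_0^{-\ln(1-h)}\sqrt{\frac{be^{-s}}{1-be^{-s}}}\,ds=2\Theta(h),\qquad\Theta(h)=\arcsin\sqrt b-\arcsin\sqrt{b(1-h)}.
\label{Theta}
\end{equation}

\subsection{Absence of a Threshold in the Bond Form}

For $\sigma=-2$ the defect is a potential well. Healing cannot turn it into a trap for an incoming kink.

\begin{proposition}\label{p:bond}
Let $\sigma=-2$, $B\ge0$, $u>0$ and $W_0=\frac12Mu^2-2\mu_0U(L)>0$. Then the solution of Eq.~\eqref{red} satisfies $X_\tau\ge\sqrt{2W_0/M}$ and $\Theta(h)\le1/\nu$ at all times.
\end{proposition}

\begin{proof}
Let $W=\frac12MX_\tau^2-2\mu U$. Since $U=(h_\tau+Bh)/[A(1-h)]$,
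\[
W_\tau=2|\mu'(h)|h_\tau U\ge\frac{d}{d\tau}\int_0^h\frac{2B|\mu'(z)|z}{A(1-z)}\,dz.
\]
Thus $W\ge W_0$, which gives the first claim. It also gives $X_\tau\ge2\sqrt{\mu U/M}$, whence
\[
\int\sqrt\mu\,ds\le\frac A2\int_{-\infty}^\infty\sqrt{MU}\,dX=\frac2\nu.
\]
Since $h\le1-e^{-s}$ and $\mu$ is decreasing, Eq.~\eqref{Theta} shows that the left side is at least $2\Theta(h)$.
\end{proof}

By Theorem~\ref{t:red}(i), a lattice kink with such a $u$ is transmitted once $a$ is small enough. The benchmark of Ref.~\cite{MDM} is $a=0.1$, $\alpha=0.05$, $C_{\min}=0.2$, $L=10$, so $\nu\simeq18.4$. For these values the reduced bond form transmits every kink with $v>2\times10^{-6}$ and never heals beyond $h=0.057$. The reported deceleration and reflection indicate a barrier instead. We therefore take $\sigma=1$ in the remaining subsections.

\subsection{Critical Velocity and the Interaction Time Law}

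\begin{theorem}\label{t:thr}
Let $\sigma=1$, $B\ge0$ and $h_*=A/(A+4B)$. Every solution of Eq.~\eqref{red} has $h<h_*$, and there is a unique $u_c>0$ separating three regimes:
\begin{enumerate}
\item \textbf{Reflection ($u<u_c$):} the kink turns at most once, and $X\to-\infty$.
\item \textbf{Stalling ($u=u_c$):} $X$ increases monotonically to a limit $X_\infty\le0$, and $h\to h_*$. If $B>0$, then $X_\infty=0$.
\item \textbf{Transmission ($u>u_c$):} $X$ increases to $+\infty$.
\end{enumerate}
The threshold $u_c$ is nonincreasing in $C_{\min}$ and nondecreasing in $B$.
\end{theorem}

\begin{proof}
From $U\le\frac14$ we get $h\le h_*(1-e^{-(A/4+B)\tau})$. Hence $\mu>0$, and the force has the sign of $X$. The quadrants $\{X<0,X_\tau<0\}$ and $\{X>0,X_\tau>0\}$ are therefore forward invariant, and orbits in them escape to $-\infty$ and $+\infty$, respectively. The two sets of $u$ whose orbits enter these quadrants are open and disjoint. The first contains all $u\le0$. The second contains all $u$ with $\frac12Mu^2>\mu_0/4$. Some $u_c>0$ lies in neither.

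The orbit with $u=u_c$ cannot reach the invariant line $X=X_\tau=0$ in finite time. Any other exit from $\{X<0,X_\tau>0\}$ leads into one of the two quadrants. So $X$ increases to some $X_\infty\le0$, and $s\to\infty$. For $B=0$ this gives $h\to1$. For $B>0$ we have $\mu\ge\mu(h_*)>0$, and $X_\infty<0$ would give a deceleration bounded away from zero. Hence $X_\infty=0$ and $h\to h_*$.

For uniqueness, compare at equal dose two solutions with $u_2>u_1$, $B_2\le B_1$ and $C_{\min,2}\ge C_{\min,1}$. As long as $q_1\le q_2<0$ we have $U_2\ge U_1$, so Eq.~\eqref{dose} gives $h_2\ge h_1$ and $\mu_2\le\mu_1$. Also $|g(q_2)|\le|g(q_1)|$. Thus $(q_2-q_1)_{ss}\ge0$, and
\begin{equation}
q_2-q_1\ge\frac{4(u_2-u_1)}{MA}\,s\qquad\text{while }q_2<0.
\label{comp}
\end{equation}
Two stalling orbits would both remain in $(-1,0)$ for all $s$, contradicting Eq.~\eqref{comp}. This proves uniqueness and the monotonicity in the parameters. The other two regimes follow by connectedness.
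\end{proof}

For $B=0$ the stalled kink removes the barrier that stopped it. This changes the familiar logarithmic slowing at a barrier top into a power law. Write $v_c=\sqrt a\,u_c$, let $q_c(s)$ be the stalling orbit, and put $q_\infty=q(X_\infty)$. Define
\begin{equation}
\Gamma=\lim_{s\to\infty}\psi_s,\qquad\psi_{ss}=\nu^2\mu\,g'(q_c)\,\psi,\qquad\psi(0)=0,\quad\psi_s(0)=1.
\end{equation}

\begin{theorem}\label{t:law}
Let $\sigma=1$ and $B=0$ in Eq.~\eqref{red}. Then $1\le\Gamma<\infty$. The final healing increases strictly with $u$ below $u_c$, equals one at $u_c$, and decreases strictly above it. As $u\to u_c^\pm$,
\begin{equation}
-\ln(1-h_\infty)=\frac{M\alpha\,(1\mp q_\infty)}{4\Gamma\,|v-v_c|}\,[1+o(1)],\qquad
t_{\rm int}=\frac{X_0\mp X_\infty}{\Gamma\,|v-v_c|}\,[1+o(1)],
\label{law}
\end{equation}
where $t_{\rm int}$ is the time spent in a fixed window $|X|\le X_0$ with $X_0>|X_\infty|$.
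\end{theorem}

\begin{proof}
Now $\mu$ depends on $s$ alone and $g$ is increasing, so Eq.~\eqref{comp} holds without the restriction $q_2<0$. A faster kink therefore reaches $q=1$ at a smaller dose and $q=-1$ at a larger one. This is the claimed monotonicity.

Put $\delta=4(u-u_c)/(MA)$ and $f=(q-q_c)/\delta$. On $[0,S)$,
\begin{equation}
f_{ss}=\nu^2\mu\lambda f,\qquad f(0)=0,\quad f_s(0)=1,\qquad\lambda=\frac{g(q)-g(q_c)}{q-q_c}.
\label{f}
\end{equation}
Since $q_c$ stays in the compact subset $[q(-L),0]$ of $(-1,1)$, we have $1\le\lambda\le\lambda_1$, with $\lambda_1$ depending only on $L$. Convexity gives $f\le sf_s$, and hence
\begin{equation}
1\le f_s\le\Gamma_1=\exp\Big(\nu^2\lambda_1\int_0^\infty s\mu\,ds\Big)<\infty.
\label{fb}
\end{equation}
The same bounds hold for $\psi_s$. Beyond any dose $s_1$, the slope $f_s$ changes by at most $\nu^2\lambda_1\Gamma_1\int_{s_1}^\infty s\mu\,ds$, uniformly in $\delta$. On $[0,s_1]$ it converges to $\psi_s$ as $\delta\to0$. Consequently $f_s\to\Gamma$ as $\delta\to0$ and $s\to\infty$ jointly.

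At escape, $\delta f(S)=\pm1-q_c(S)$, which is bounded away from zero. So $S\to\infty$ and $\Gamma\delta S\to\pm1-q_\infty$. This is the first formula.

For the second, note that $(q_c)_s=O(e^{-s})$. For $s\ge2\ln(1/|\delta|)$ we therefore have $q_s=\Gamma\delta[1+o(1)]$, that is, $X_\tau=\Gamma(u-u_c)[1+o(1)]$. This stage begins at $\tau=O(\ln(1/|\delta|))$ and at $X=X_\infty+o(1)$. The kink then drifts to $\pm X_0$, which gives $t_{\rm int}$.
\end{proof}

We can now return to the full lattice.

\begin{theorem}\label{t:lat}
Consider the infinite chain \eqref{site} with $\beta=0$ and $\alpha=\sqrt a\,A$. Fix $C_{\min}$, $A$, $L$, $\bar u>u_c$ and $\Lambda>L$. For all sufficiently small $a$ and all $0\le v\le\sqrt a\,\bar u$,
\begin{equation}
1-h_\infty\le\exp\Big(-\frac{c\sqrt a}{|v-v_c|+a}\Big).
\label{main}
\end{equation}
In particular, $1-h_\infty\le e^{-c/(2\sqrt a)}$ throughout the interval $|v-v_c|\le a$. The exponent is sharp for the first encounter: if $a\ll|v-v_c|\ll\sqrt a$, then at time $\tau_\Lambda$ the lattice kink is at $\pm\Lambda+o(1)$, with the sign of $v-v_c$, and
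\begin{equation}
-\ln(1-h)=\frac{M\alpha\,|q(\pm\Lambda)-q_\infty|}{4\Gamma\,|v-v_c|}\,[1+o(1)].
\label{main2}
\end{equation}
\end{theorem}

\begin{proof}
To reach $|X_r|=\Lambda$, the reduced orbit must separate from $q_c$ by at least $q(\Lambda)-q(L)$. Equation~\eqref{fb} and $s_r\le A\tau/4$ then give $\tau_\Lambda\ge c/|u-u_c|$. Until that time $s_r\ge AU(\Lambda)\tau$. Choose $\tau=\min(\tau_\Lambda,c_1a^{-1/2})$ with $c_1\le c_0$ small. Theorem~\ref{t:red}(ii) gives
\[
s\ge\tfrac12AU(\Lambda)\tau\ge\frac{c}{|u-u_c|+\sqrt a}.
\]
Since $h$ never decreases, Eq.~\eqref{main} follows.

The proof of Theorem~\ref{t:law}, stopped at $q(\pm\Lambda)$, gives Eq.~\eqref{main2} for $s_r(\tau_\Lambda)$ and shows that $\tau_\Lambda=O(|u-u_c|^{-1})$. By Theorem~\ref{t:red}(ii), the error in position and the relative error in dose are both $O\big(a/(u-u_c)^2\big)=o(1)$.
\end{proof}

In this regime the peak requires no resonance. The critical reduced orbit is monotone, and the Appendix shows that radiation and internal modes together carry energy $O(a^2)$, compared with an initial barrier of order $a$.

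\subsection{Influence of Defect Severity on the Threshold and the Peak Width}

The peak has height one for every $C_{\min}$. The severity of the damage sets its position and width, both of which become explicit for slow healing.

\begin{proposition}\label{p:slow}
Let $\sigma=1$ and $B=0$ in Eq.~\eqref{red}, and let $A\to0$, so that $\nu\to\infty$. Then
\begin{equation}
\tfrac12Mu_c^2=\mu_0\big[\tfrac14-U(L)\big]-A(1+\mu_0)\sqrt{M\mu_0/2}\;I_L+o(A),
\label{vc}
\end{equation}
where $I_L=\int_0^LU\sqrt{\frac14-U}\,dX$ and $I_\infty=(2+\sqrt2)/60$. If $u$ varies with $A$ so that $h_\infty\in(0,1)$ stays fixed, then
\begin{equation}
\ln\frac{u_c}{|u-u_c|}=2\nu\,\Theta(h_\infty)+o(\nu).
\label{width}
\end{equation}
\end{proposition}

\begin{proof}
Since $g(q)/q\ge1$ and $|q|\le1$, the maximum principle gives, on any interval $[0,s_1]$ of existence,
\begin{equation}
|q(s)|\le e^{-c\nu s}+e^{-c\nu(s_1-s)},\qquad c^2=\mu|_{s=s_1}.
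\label{mp}
\end{equation}
The quantity $\frac12MX_\tau^2-\mu(\frac14-U)$ has derivative $-\mu_\tau(\frac14-U)$ and tends to zero on the stalling orbit. With $\mu_s=-\mu(1+\mu)$, this yields
\[
\tfrac12Mu_c^2=\mu_0\big[\tfrac14-U(L)\big]-\int_0^\infty\mu(1+\mu)\big(\tfrac14-U\big)\,ds.
\]
Now $\frac14-U\le q_c^2/2$. By Eq.~\eqref{mp} with $s_1=1$ and monotonicity, $|q_c|\le2e^{-c\nu\min(s,1/2)}$. Hence the integral is $O(1/\nu)$, and the range $s>1/2$ contributes an exponentially small amount. In the variable $\nu s$, the orbit therefore converges locally uniformly to the static separatrix $\frac12MX_\tau^2=\mu_0(\frac14-U)$. Dominated convergence and $ds=AU\,dX/X_\tau$ give Eq.~\eqref{vc}. The value of $I_\infty$ follows from the substitution $y=K(X)$.

For Eq.~\eqref{width}, $S$ is fixed. By Eq.~\eqref{mp}, the coefficient $\lambda\in[1,\lambda_1]$ in Eq.~\eqref{f} tends to one uniformly on compact subsets of $(0,S)$. The solution $f$ is monotone in the coefficient $\mu\lambda$. Bounding this coefficient above and below by step functions, and then refining the steps, gives $\ln f(S)=\nu\int_0^S\sqrt\mu\,ds+o(\nu)$. Since $|\delta f(S)|$ is bounded above and away from zero, Eq.~\eqref{Theta} completes the proof.
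\end{proof}

The following comparisons with Ref.~\cite{MDM} are estimates, because they drop the remainders at finite $a$ and $\nu$.
\begin{enumerate}
\item \textbf{Threshold:} For the benchmark, Eq.~\eqref{vc} gives $v_c\simeq0.446$. Replacing $\frac12Mv^2$ by $M(\gamma_v-1)$, a higher-order change that we do not control, gives $0.416$. The reported value is $0.418$. For $C_{\min}=0.1$ the same estimate gives $0.57$, against about $0.60$.
\item \textbf{Near-threshold healing:} At $v=0.4185$, with the reported $v_c=0.41834643$, Eq.~\eqref{width} gives $h_\infty\simeq0.24$. The reported value is $0.26$.
\item \textbf{Peak height:} Reaching $h_\infty=0.98$ requires $|v-v_c|/v_c\sim e^{-36}\sim10^{-16}$, the scale of double-precision rounding. At fixed $h$, $\Theta(h)$ grows with $b$, so a scan of fixed resolution records a lower peak for more severe damage.
\end{enumerate}
This agreement suggests that the simulations implemented the site form, although we have not seen the code. It also suggests that the reported peak heights reflect the velocity resolution rather than a limit on repair.

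\subsection{Effect of Viscoelastic Relaxation}

For $\beta>0$, Theorem~\ref{t:thr} gives the sharp ceiling of the reduced dynamics,
\begin{equation}
\sup_{u,\tau}h=h_*=\frac{\alpha}{\alpha+4\beta}.
\end{equation}
By Theorem~\ref{t:red}(i), the lattice comes arbitrarily close to this value as $a\to0$, and exceeds it by at most $O(a)$ on bounded intervals of $\tau$. The ceiling does not involve $C_{\min}$, in line with the flat curves reported for larger $\beta$. For $\alpha=0.05$ and $\beta=0.01$ it equals $5/9$.

The threshold itself is insensitive to $\beta$. On the stalling orbit, $\frac12Mu_c^2=\int\mu U'\,dX\le\mu_0[\frac14-U(L)]$. Together with monotonicity in $B$ and Eq.~\eqref{vc}, this confines $u_c$ to an interval of length $O(A)$ for all $B\ge0$.

Relaxation also changes the interaction time law, because the barrier now survives. The stalling orbit tends to the hyperbolic equilibrium $(X,X_\tau,h)=(0,0,h_*)$, whose eigenvalues are $-(A/4+B)$ and $\pm\omega$, with $\omega^2=\mu(h_*)/(2M)$. By Eq.~\eqref{comp}, the variation $\partial_uq$ along this orbit is unbounded. Variations tangent to the stable manifold decay, so the line of initial data crosses that manifold transversally. The standard passage-time formula near a saddle then gives, for the reduced dynamics,
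\begin{equation}
\sqrt a\,t_{\rm int}=\frac1\omega\ln\frac1{|u-u_c|}+O(1).
\end{equation}

\section{Conclusion}

We have shown that, without relaxation, the healing peak at a kink scattering threshold reaches full restoration. This is exact in any finite chain with free ends in which kinks can leave on both sides. It is also exact in the fine-lattice limit of the site form, where the threshold is unique. There the kink stalls, erases the barrier, and drifts away at a speed proportional to $|v-v_c|$. The resulting law $-\ln(1-h)\propto|v-v_c|^{-1}$ carries over to the infinite lattice and leaves exponentially small residual damage on an explicit interval of velocities. Relaxation replaces complete healing by the ceiling $\alpha/(\alpha+4\beta)$. The bond form has no threshold in the same limit.

The results have two limitations. First, the constants in Theorems~\ref{t:red} and \ref{t:lat} deteriorate rapidly with $\nu$, so these theorems do not certify numerical values at $a=0.1$. Second, for the infinite chain at fixed $a$ we prove Eq.~\eqref{main}, but not $h_\infty=1$. That would call for an infinite-time theory of lattice kinks, including radiation and pinning \cite{KW}. Repeated collisions, which may heal a defect without fine tuning of the velocity, are a natural next problem.

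\appendix
\section{Proof of Theorem~\ref{t:red}}

We follow the modulation and energy method \cite{Stuart,Holmer}. The use of a corrected momentum to cancel an oscillatory term is borrowed from work such as Ref.~\cite{JKL}. We use one known fact \cite{Henry}. The operator $-\partial_x^2+V''(K)$ has kernel spanned by $K'$, and the rest of its spectrum lies in $[3/2,\infty)$. Hence, for $\eta\in H^1$,
\begin{equation}
\int\big[\eta_x^2+V''(K)\eta^2\big]dx\ge c\|\eta\|^2-\kappa\Big(\int\eta K'dx\Big)^2,
\label{coer}
\end{equation}
where $\|\cdot\|$ is the $H^1$ norm.

\subsection{Decomposition}

Let $\Phi(x,t)$ be the piecewise linear function with $\Phi(x_n)=\phi_n$. Write $k=K(x-X)$, $\eta=\Phi-k$, and $(f,g)=\sum_nm_nf(x_n)g(x_n)$. For small $\|\eta\|$, the implicit function theorem defines the lattice kink position $X(t)$ by $(\eta,k')=0$. Set
\[
P=-(\dot\phi,k'),\qquad\zeta_n=\dot\phi_n+\frac PMk'(x_n),\qquad\rho^2=\|\eta\|^2+(\zeta,\zeta),\qquad\varepsilon=a+\frac{\rho^2}{a}.
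\]
The data \eqref{init} give $X(0)=-L+O(a)$, $P(0)=Mv+O(a^{3/2})$ and $\rho(0)=O(a)$. We work under the provisional bounds
\begin{equation}
|P|\le\kappa_1\sqrt a,\qquad\rho\le a^{3/4},
\label{boot}
\end{equation}
which are closed below. They imply $a,\rho\le\varepsilon\le2\sqrt a$ and $(\dot\phi,\dot\phi)=O(a)$.

For decaying $f$, the Riemann sum $\sum m_nf(x_n)$ equals $\int f\,dx+O(a\|f'\|_{L^1})$. Therefore
\[
(k',k')=M+O(a),\qquad(k',k'')=O(a),\qquad(\eta,\eta)=O(\rho^2),\qquad\int\eta k'dx=O(a\rho).
\]
The trapezoidal rule has error $O(a^2\sum_{\rm cells}\int|f''|)$. This is $O(a^2)$ for $f=V(\Phi)$ and $f=V'(\Phi)k'$, because $\Phi_{xx}=0$ in each cell and $\Phi_x$ is bounded in $L^2$. The excess weights in Eq.~\eqref{sigma} sit at $|n|\le1$, where $\phi_n=K(-X)+O(a+\rho)$. Hence
\begin{align}
\sum m_nV(\phi_n)&=\int V(\Phi)\,dx+\sigma a\mu U(X)+O(a^2+a\rho),\label{q1}\\
(V'(\phi),k')&=\int V'(\Phi)k'dx-\sigma a\mu U'(X)+O(a^2+a\rho).\label{q2}
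\end{align}
Next, $\dot\phi_0^2=O(P^2+\rho^2/a)=O(\varepsilon)$, and the Cauchy--Schwarz inequality gives $(\phi_{\pm1}-\phi_0)^2/a=O(a+\rho^2)$. So
\begin{equation}
E_d=U(X)+O(\varepsilon).
\label{Ed}
\end{equation}
In particular, $\dot h$ and $\dot\mu$ are $O(\sqrt a)$, while $\dot m_0$ and $\dot x_n$ are $O(a^{3/2})$.

\subsection{Motion of the Kink}

Differentiating $(\eta,k')=0$ gives $[(k',k')-(\eta,k'')]\dot X=P+O(a^{3/2})$. Thus $\dot X=P/M+O(\sqrt a\,\varepsilon)$. For $J=(\eta,k'')=O(\rho)$ we find in the same way
\[
\dot J=(\dot\phi+\dot Xk',k'')-\dot X(\eta,k''')+O(a^{3/2})=(\zeta,k'')+O(\sqrt a\,\varepsilon).
\]
Summation by parts in Eq.~\eqref{uni} gives the exact identity $(\ddot\phi+V'(\phi),k')=-\int\Phi_xk''dx$. In $\int[\Phi_xk''+V'(\Phi)k']dx$, the terms of order zero and one in $\eta$ vanish, the latter because $k'''=V''(k)k'$. This integral is therefore $O(\rho^2)$. The contributions of $\dot m_0$ and $\dot x_n$ to $\dot P$ are $O(a^{3/2}\sqrt\varepsilon)=O(a\varepsilon)$. With Eq.~\eqref{q2},
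\[
\dot P=-(\ddot\phi,k')+\dot X(\dot\phi,k'')+O(a\varepsilon)=-\sigma a\mu U'(X)+\frac PM(\zeta,k'')+O(a\varepsilon).
\]
The middle term cancels for the corrected momentum $\Pi=P(1-J/M)$, and $\dot PJ=O(a\rho)$. We obtain
\begin{equation}
\dot X=\frac\Pi M+O(\sqrt a\,\varepsilon),\qquad\dot\Pi=-\sigma a\mu U'(X)+O(a\varepsilon).
\label{mod}
\end{equation}

\subsection{Energy of the Remainder}

Define $R=H-M-\Pi^2/(2M)-\sigma a\mu U(X)$. We have $(\dot\phi,\dot\phi)=P^2/M+(\zeta,\zeta)+O(a^2)$ and $\Pi^2-P^2=O(a\rho)$. Using Eq.~\eqref{q1} and expanding about $k$,
\[
R=\tfrac12(\zeta,\zeta)+\tfrac12\int\big[\eta_x^2+V''(k)\eta^2\big]dx+O(a^2+a\rho+\rho^3).
\]
By Eq.~\eqref{coer}, for large $\kappa_2$ the quantity $R+\kappa_2a^2$ is bounded above and below by positive multiples of $a^2+\rho^2=a\varepsilon$. Equation~\eqref{mod} gives
\begin{equation}
\dot R=\dot H-\sigma a\dot\mu U+O\big(a\varepsilon(|\Pi|+\sqrt a\,\mu)\big).
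\label{Rdot}
\end{equation}

\emph{Site form.} By Eq.~\eqref{Hdot}, $\dot H=a\dot\mu[U+O(\varepsilon)]$. Hence $\mathcal E=R+\kappa_2a^2$ satisfies
\begin{equation}
|\dot{\mathcal E}|\le\kappa\big(|\Pi|+\sqrt a\,\mu+|\dot\mu|\big)\mathcal E.
\label{gron}
\end{equation}

\emph{Bond form.} Write the slopes of $\Phi$ on the right and left weak bonds as $K'(X)+d_\pm$. Then $d_\pm=O(a+\rho/\sqrt a)=O(\sqrt\varepsilon)$, and Eq.~\eqref{Hdot} gives
\[
\dot H+2a\dot\mu U=-a\dot\mu K'(X)(d_++d_-)+O(a^{3/2}\varepsilon).
\]
The linear term is a total derivative up to small errors. To see this, put $G_\pm=a\sum_{n\ge1}e^{-(n-1)a}\dot\phi_{\pm n}$, which is $O(\sqrt a)$. Multiply Eq.~\eqref{uni} by $e^{-(n-1)a}$ and sum over $n\ge1$:
\[
K'(X)+d_+=-\dot G_++\int_{x_1}^\infty\big[\Phi_x-V'(\Phi)\big]e^{-(x-x_1)}dx+O(a).
\]
For $\Phi=k$ the integral equals $k'(x_1)$, and replacing $k$ by $\Phi$ changes it by $O(\rho)$. Thus $d_+=-\dot G_++O(\varepsilon)$, and likewise $d_-=\dot G_-+O(\varepsilon)$.

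By Eq.~\eqref{Ed}, $\dot\mu K'(X)=\sqrt a\,[F+O(\varepsilon)]$, where
\[
F=K'(X)\mu'(h)\big[AU(X)(1-h)-Bh\big],\qquad\dot F=O(\sqrt a).
\]
With $G=G_+-G_-$, it follows that
\[
\dot H+2a\dot\mu U=\frac{d}{dt}\big(a^{3/2}FG\big)+O(a^{3/2}\varepsilon).
\]
Since $a^{3/2}FG=O(a^2)$, the quantity $\mathcal E=R-a^{3/2}FG+\kappa_2a^2$ is comparable to $a\varepsilon$ for large $\kappa_2$. By Eq.~\eqref{Rdot}, it obeys $|\dot{\mathcal E}|\le\kappa\sqrt a\,\mathcal E$.

\subsection{Closing the Estimates}

\emph{Part (i).} In both forms $|\dot{\mathcal E}|\le\kappa\sqrt a\,\mathcal E$ and $\mathcal E(0)=O(a^2)$. So $\rho=O(a)$ and $\varepsilon=O(a)$ for $\tau\le T$. Equation~\eqref{mod} gives $|P|\le\sqrt a\,[M\bar u+2\mu_0T\sup|U'|+o(1)]$. For $\kappa_1$ larger than this bracket and $a$ small, both bounds in Eq.~\eqref{boot} are strictly improved, and so they persist.

Put $w=\Pi/(M\sqrt a)$. By Eqs.~\eqref{Ed} and \eqref{mod}, $(X,w,h)$ solves the first-order version of Eq.~\eqref{red} with errors $O(a)$. Gronwall's inequality and $\sup|\eta|\le\|\eta\|$ prove (i).

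\emph{Part (ii).} Write $w_r=(X_r)_\tau$. The reduced energy $\frac12Mw_r^2+\mu U$ does not increase, so $w_r$ is bounded. The reduced orbit turns at most once, so $\int_0^{\tau_\Lambda}|w_r|\,d\tau\le4\Lambda$. Assume provisionally that
\[
\rho\le a^{3/4},\qquad|X-X_r|\le1,\qquad|w-w_r|\le1,\qquad\int_0^\tau|w-w_r|\,d\tau'\le1.
\]
These bounds imply Eq.~\eqref{boot} with $\kappa_1$ independent of time.

By Eq.~\eqref{Ed}, $E_d\ge c$. Hence $s,s_r\ge c\tau$, and $\mu$ and $d\mu/ds$ are $O(e^{-c\tau})$ for both solutions. The time integral of the coefficient in Eq.~\eqref{gron} is $\kappa\int(M|w|+\mu+|\mu_\tau|)\,d\tau$, which is therefore uniformly bounded. So $\rho=O(a)$ and $\varepsilon=O(a)$ uniformly in time.

The differences $\xi=X-X_r$, $\chi=w-w_r$ and $\theta=s-s_r$ are initially $O(a)$ and satisfy
\[
|\xi_\tau|\le|\chi|+\kappa a,\qquad|\theta_\tau|\le\kappa|\xi|+\kappa a,\qquad|\chi_\tau|\le\kappa e^{-c\tau}(|\xi|+|\theta|)+\kappa a.
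\]
Let $\Omega(\tau)=a+\sup_{[0,\tau]}|\chi|$. Then $|\xi|\le\kappa(1+\tau)\Omega$, $|\theta|\le\kappa(1+\tau)^2\Omega$, and
\[
\Omega(\tau)\le\kappa a(1+\tau)+\kappa\int_0^\tau e^{-c\tau'}(1+\tau')^2\,\Omega(\tau')\,d\tau'.
\]
The kernel is integrable, so Gronwall's inequality gives $\Omega\le\kappa a(1+\tau)$. Hence $|\xi|\le\kappa a(1+\tau)^2$ and $|\theta|\le\kappa a(1+\tau)^3$. For $\tau\le c_0a^{-1/2}$ with $c_0$ small, all the provisional bounds are strictly improved. This proves (ii). \qed

\end{document}
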